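\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Generalized nonvanishing and generalized abundance over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Generalized Nonvanishing Conjecture and the Generalized Abundance Conjecture for projective morphisms of complex quasi-projective varieties in all dimensions, using the recent solution of the case where the base is a point. Locally on the base, it is enough to assume nefness on one fibre. The nonvanishing statement also holds over excellent bases of mixed characteristic, with an exact formula for the Iitaka dimension. As a consequence, the rational nef cone and the effective nef cone of a Calabi--Yau fibre space coincide.
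\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudo-effective, and let $L$ be a nef $\bQ$-divisor. Lazi\'c and Peternell \cite{LP} predicted that, up to numerical equivalence, $K_X+\Delta+L$ behaves like an ordinary log canonical divisor. To study families, degenerations and fibre spaces one needs this for a projective morphism $f:X\to S$ of complex quasi-projective varieties. In that setting their conjectures take the following form.

\begin{conjecture}[Generalized Nonvanishing over a base]\label{gn}
Let $(X,\Delta)$ be a klt pair with $K_X+\Delta$ pseudo-effective over $S$, and let $L$ be an $f$-nef $\bQ$-Cartier $\bQ$-divisor. Then for every rational $t\geq0$, the divisor $K_X+\Delta+tL$ is numerically equivalent over $S$ to an effective $\bQ$-Cartier $\bQ$-divisor.
\end{conjecture}

\begin{conjecture}[Generalized Abundance over a base]\label{ga}
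Assume in addition that $K_X+\Delta+L$ is $f$-nef. Then it is numerically equivalent over $S$ to an $f$-semiample $\bQ$-divisor.
\end{conjecture}

When $S$ is a point, the following results are known:
\begin{itemize}
\item both conjectures for surfaces, and for threefolds with $\nu(K_X+\Delta)>0$ (\cite{LP});
\item Generalized Abundance in several cases of small nef dimension (\cite{Chau});
\item Generalized Nonvanishing for irregular threefolds, with applications to the Iitaka conjecture in dimension seven (\cite{Chang});
\item both conjectures in all dimensions, by a recent preprint of OpenAI (\cite{GA}).
\end{itemize}
The last result rests on the log abundance theorem (\cite{LA}, \cite{HJL}). The Iitaka conjecture, which motivated \cite{Chang}, is proved in \cite{IS}.

The two usual ways of passing from a point to a general base do not apply directly. First, one cannot compactify and add an ample divisor from $S$, because $L+f^*A$ may fail to be pseudo-effective for every $A$ (Remark \ref{poincare}). Second, one can apply the absolute theorem to the generic fibre, but this only gives sections after a twist by a numerically trivial class on that fibre. If $\dim S\geq2$, such a class need not extend to a class that is numerically trivial over $S$. Indeed, Conjecture \ref{gn} becomes false if $L$ is only assumed to be nef on all fibres but one (Remark \ref{I2}). So the problem is to find a twist that extends.

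We construct such a twist from the nef reduction of $L$. It works at once for all fibres on which $L$ is nef, and it does not depend on $\Delta$ or $t$. We say that $L$ is \emph{nef at} $s\in S$ if it is nef on the fibre $X_s$, and we write $\Sigma(L)$ for the set of these points.

\begin{theorem}\label{nv}
Let $S$ be an excellent integral scheme with a dualizing complex, whose function field has characteristic zero. Let $f:X\to S$ be an algebraic fibre space with $X$ $\bQ$-factorial, and let $F$ be its geometric generic fibre. Let $L$ be a $\bQ$-divisor with $\Sigma(L)\neq\emptyset$. Then there is a $\bQ$-divisor $P$ on $X$, numerically trivial over an open neighbourhood of $\Sigma(L)$, with the following property.

Let $\Delta\geq0$ be any $\bQ$-divisor such that $(F,\Delta_F)$ is klt and $K_F+\Delta_F$ is pseudo-effective. For rational $t>0$ put $D_t=K_X+\Delta+t(L-P)$. Then
\[
\kappa(F,D_t|_F)=\nu(F,D_t|_F)=n(L|_F)+\kappa(G,K_G+\Delta_G)\geq0,
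\]
where $n(L|_F)$ is the nef dimension and $G$ is a very general fibre of the nef reduction of $L|_F$.
\end{theorem}

Apart from $\bQ$-factoriality, nothing is assumed here about the singularities outside the generic fibre, and the special fibres may have positive characteristic. For complex klt pairs we also obtain semiampleness.

\begin{theorem}\label{ab}
Let $f:X\to S$ be an algebraic fibre space of complex quasi-projective varieties, and let $(X,\Delta)$ be a klt pair with $K_X+\Delta$ pseudo-effective over $S$. Let $L$ be a $\bQ$-Cartier $\bQ$-divisor with $\Sigma(L)\neq\emptyset$. Then there are an open set $U\supset\Sigma(L)$ and a $\bQ$-Cartier $\bQ$-divisor $P\equiv_U0$ on $X_U$ such that $D=K_X+\Delta+L-P$ satisfies the following at each closed point $s\in\Sigma(L)$.
\begin{enumerate}
\item Over a neighbourhood of $s$, there is a klt pair $(X,\Theta)$ such that $K_X+\Theta$ is $\bQ$-linearly equivalent to a positive multiple of $D$.
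\item If $K_X+\Delta+L$ is nef at $s$, then $D$ is semiample over a neighbourhood of $s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main}
Conjectures \ref{gn} and \ref{ga} hold in all dimensions.
\end{corollary}

We give two applications to Calabi--Yau fibre spaces. The cone conjecture for $X/S$ is formulated either with the cone $\Nef^e(X/S)$ of effective $f$-nef classes, as in \cite{K97}, or with the cone $\Nef^+(X/S)$ spanned by $f$-nef line bundles. The two formulations agree.

\begin{corollary}\label{cone}
Let $f:X\to S$ be an algebraic fibre space of complex quasi-projective varieties, and let $(X,\Delta)$ be a $\bQ$-factorial klt pair with $K_X+\Delta\equiv_S0$. Then every $f$-nef $\bQ$-divisor is numerically equivalent over $S$ to an $f$-semiample one, and $\Nef^+(X/S)=\Nef^e(X/S)$.
\end{corollary}

The second application concerns degenerate fibres, which may be reducible or non-normal.

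\begin{corollary}\label{deg}
Let $f:X\to C$ be an algebraic fibre space onto a smooth complex curve, and let $s\in C$ be a closed point. Assume that $(X,\Delta+X_s)$ is log canonical, that no log canonical centre dominates $C$, and that $(K_X+\Delta)|_{X_s}\equiv0$. Let $L$ be a $\bQ$-Cartier $\bQ$-divisor which is nef on $X_s$. Then, after shrinking $C$ around $s$, there are an algebraic fibre space $\varphi:X\to Z$ over $C$ and a $\bQ$-divisor $A$ on $Z$, ample over $C$, with $L\equiv_C\varphi^*A$. In particular $L|_{X_s}$ is numerically semiample.
\end{corollary}

Let us be precise about what is new. We do not reprove the absolute theorems. They are the deep input, they are at present preprints, and we use them only in the form of Theorems \ref{gmm} and \ref{big}. Our contribution is the passage to a general base. Its main step, Theorem \ref{descent}, does not depend on these preprints. That step is a relative form of the numerical descent results of Lehmann \cite{Leh} and Lazi\'c--Peternell \cite[Lemma 3.1]{LP}. The idea of using the nef reduction of $L$, rather than that of $K_X+\Delta+L$, is taken from \cite[Section 3]{Chang}.

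Section 2 fixes notation and states the results we quote. Section 3 constructs the twist $P$. Section 4 proves Theorems \ref{nv} and \ref{ab} and Corollary \ref{main}. Section 5 contains the applications and two examples.

\section{Preliminaries}

All schemes are Noetherian, and all boundaries are $\bQ$-divisors. An \emph{algebraic fibre space} is a projective morphism $f:X\to S$ of integral schemes with $X$ normal and $f_*\cO_X=\cO_S$. A divisor is \emph{$\bQ$-effective} if it is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. It is \emph{pseudo-effective over $S$} if it is pseudo-effective on the generic fibre. We write $\kappa$ for the Iitaka dimension and $\nu$ for Nakayama's numerical dimension $\kappa_\sigma$ \cite{N}. For singularities of pairs we follow \cite{KM}.

\begin{definition}
Let $X\to S$ be projective and let $s\in S$ be any point. A $\bQ$-Cartier $\bQ$-divisor is \emph{nef}, \emph{ample} or \emph{numerically trivial at} $s$ if it has this property on the geometric fibre $X_{\bar s}$. We write $P\equiv_U0$ if $P$ is numerically trivial at every point of $U$.
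\end{definition}

\begin{lemma}\label{open}
Let $X\to S$ be projective and let $D$ be a $\bQ$-Cartier $\bQ$-divisor.
\begin{enumerate}
\item If $D$ is ample at $s$, then it is ample over a neighbourhood of $s$.
\item If $D$ is nef at $s$, then it is nef at every generization of $s$.
\item The set of points at which $D$ is numerically trivial is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the openness of ampleness. Part (2) follows by applying (1) to $D+\epsilon H$, with $H$ relatively ample. For (3), the set in question is stable under generization, by (2) for $\pm D$. If it contains a point $z$, then it contains a dense open subset of $\overline{\{z\}}$, by generic flatness and the openness of $\mathrm{Pic}^\tau$ \cite[Expos\'es XII and XIII]{SGA}. A subset of a Noetherian scheme with these two properties is open.
\end{proof}

Next we recall the nef reduction.

\begin{theorem}[\cite{BCE}]\label{nr}
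Let $V$ be a normal complex projective variety and let $L$ be a nef $\bQ$-Cartier $\bQ$-divisor. There is an almost holomorphic dominant rational map $\phi:V\dashrightarrow Y$ with connected general fibres such that:
\begin{enumerate}
\item $L$ is numerically trivial on a general fibre;
\item $L\cdot C>0$ for every curve $C$ that passes through a very general point and is not contracted by $\phi$.
\end{enumerate}
The subfield $\bC(Y)\subset\bC(V)$ is unique. The nef dimension of $L$ is $n(L)=\dim Y$.
\end{theorem}

\begin{remark}\label{field}
Suppose that $V$ and $L$ are defined over a finitely generated subfield $k\subset\bC$. By uniqueness, the closure in $V\times V$ of the relation $\phi(x)=\phi(y)$ on general points is invariant under $\mathrm{Aut}(\bC/k)$. It is therefore defined over $k$, and so is $\phi$. Hence the nef reduction of a geometrically integral normal projective variety over any field $K$ of characteristic zero is defined over $K$. Effectivity, Iitaka dimension and numerical dimension do not change under field extension. We may therefore check statements about geometric generic fibres over $\bC$.
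\end{remark}

We use the following three theorems.

\begin{theorem}[{\cite{LA}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(V,B)$ be a complex log canonical pair, projective over a quasi-projective variety $Y$. If $K_V+B$ is pseudo-effective over $Y$, then $(V,B)$ has a good minimal model over $Y$. If $K_V+B$ is nef over $Y$, then it is semiample over $Y$.
\end{theorem}

\begin{theorem}[{\cite[assertion $(P_n)$ of Section 3.1]{GA}}]\label{big}
Let $(Z,B)$ be a complex projective klt pair with $K_Z+B$ pseudo-effective, and let $M$ be a nef $\bQ$-Cartier $\bQ$-divisor. Suppose that $(K_Z+B+M)\cdot C>0$ for every curve $C$ through a very general point. Then $K_Z+B+tM$ is big for all rational $t>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.2]{A}}]\label{ambro}
Let $(V,B)$ be a complex projective klt pair, and let $h:V\to Z$ be an algebraic fibre space with $K_V+B\sim_\bQ h^*T$ for a $\bQ$-Cartier $\bQ$-divisor $T$. Then $T\sim_\bQ K_Z+B_Z$ for some klt pair $(Z,B_Z)$.
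\end{theorem}

\section{The nef reduction over a base}

In this section we show that $L$ descends numerically along its nef reduction on every fibre where it is nef. We begin with a family over a curve. Its total space is allowed to be reducible and non-reduced, because it will arise inside a special fibre of $f$.

\begin{lemma}\label{curve}
Let $\Gamma$ be a smooth connected projective curve over an algebraically closed field, and let $Z\to\Gamma$ be a flat projective morphism with geometrically connected fibres. Let $L$ be a nef line bundle on $Z$ which is numerically trivial on every fibre. Then there is a rational number $c$ such that
\[
L\cdot B=c\deg(B/\Gamma)
\]
for every integral curve $B\subset Z$.
\end{lemma}

\begin{proof}
Both sides vanish for vertical curves. For a horizontal curve put $c(B)=(L\cdot B)/\deg(B/\Gamma)$. We must show that this number does not depend on $B$.

Let $B_1\neq B_2$ be horizontal curves in the same irreducible component of $Z$. Cutting this component by general hypersurfaces of large degree through $B_1\cup B_2$, we find an irreducible surface containing both curves. On a resolution of this surface, let $\Phi$ be the class of a fibre over $\Gamma$. Then $\Phi$ is nef and nonzero, $\Phi^2=L\cdot\Phi=0$, and $L^2\geq0$. By the Hodge index theorem, $L$ is numerically a multiple of $\Phi$. Intersecting with curves that dominate $B_1$ and $B_2$ gives $c(B_1)=c(B_2)$.

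By flatness, all components of $Z$ dominate $\Gamma$. Two components which meet in the generic fibre have a horizontal curve in common, so they have the same constant. Since the generic fibre is connected, all the constants agree.
\end{proof}

\begin{theorem}\label{descent}
Let $S$ be an excellent integral scheme whose function field $K$ has characteristic zero. Let $f:X\to S$ be an algebraic fibre space, and let $L$ be a $\bQ$-Cartier $\bQ$-divisor with $\Sigma(L)\neq\emptyset$. Then there are a commutative diagram of projective morphisms
\begin{center}
\begin{tikzcd}
W\arrow[r,"\pi"]\arrow[d,"g"'] & X\arrow[d,"f"]\\
Y\arrow[r] & S
\end{tikzcd}
\end{center}
and a $\bQ$-Cartier $\bQ$-divisor $N$ on $Y$ such that:
\begin{enumerate}
\item $\pi$ is birational, and $g$ is an algebraic fibre space which induces the nef reduction of $L$ on the generic fibre of $f$;
\item at every $s\in\Sigma(L)$, the divisor $\pi^*L-g^*N$ is numerically trivial and $N$ is nef;
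\item on the geometric generic fibre of $Y\to S$, the nef dimension of $N$ equals the dimension of that fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $L$ is Cartier. By Lemma \ref{open}, the generic point of $S$ lies in $\Sigma(L)$.

\emph{Step 1: construction.} By Remark \ref{field}, the nef reduction of $L$ on $X_K$ is defined over $K$. Choose an integral projective $S$-model $Y_0$ of its target, and let $W_0\subset X\times_SY_0$ be the closure of its graph. Let $d$ be the dimension of the generic fibre of $W_0\to Y_0$. Choose a closed point of that fibre, of degree $e$ say, and let $T_0\subset W_0$ be its closure.

By the flattening theorem \cite{RG}, there is a projective birational morphism $Y\to Y_0$ such that the strict transforms $W_1$ of $W_0$ and $T$ of $T_0$ are both flat over $Y$. After base change to the normalization, we may assume that $Y$ is normal. The fibres of $g_1:W_1\to Y$ have pure dimension $d$. They are geometrically connected by Zariski's connectedness theorem, since $Y$ is normal and its function field is algebraically closed in that of $W_1$. The morphism $T\to Y$ is finite and locally free of degree $e$. Writing $L$ also for its pull-backs, we choose $N$ in the class
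\[
\frac1e\,\Nm_{T/Y}\bigl(\cO(L)|_T\bigr)\in\mathrm{Pic}(Y)\otimes\bQ .
\]
Let $W$ be the normalization of $W_1$. Then (1) holds.

\emph{Step 2: curves contracted by $g_1$.} Fix $s\in\Sigma(L)$ and a geometric point $y$ of $Y$ over $s$. We claim that $L$ is numerically trivial on $W_{1,y}$. We may assume $d\geq1$. Let $H$ be $g_1$-ample. By flatness, the number $L\cdot H^{d-1}\cdot W_{1,y}$ equals the corresponding number on the generic fibre of $g_1$, which is zero. Since $W_{1,y}$ maps into a fibre of $f$ over $s$, the divisor $L$ is nef on it. Hence $L\cdot H^{d-1}\cdot V=0$ for each irreducible component $V$ of $W_{1,y}$. Every curve in $V$ is a component of an effective cycle whose class is a multiple of $H^{d-1}\cdot V$. By nefness, it has $L$-degree zero.

\emph{Step 3: the remaining curves.} Let $C\subset W_{1,\bar s}$ be an integral curve not contracted by $g_1$. Let $\Gamma$ be the normalization of $g_1(C)$, and put $Z=W_1\times_Y\Gamma$. Since $\Gamma$ lies over $s$, the divisor $L$ is nef on all of $Z$. By Steps 1 and 2, Lemma \ref{curve} applies and gives a constant $c$.

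The subscheme $T_\Gamma=T\times_Y\Gamma$ of $Z$ is finite and flat of degree $e$ over $\Gamma$. The norm commutes with base change and preserves degrees, so
\[
\deg(N|_\Gamma)=\frac1e\,L\cdot[T_\Gamma]=c .
\]
The curve $C$ lifts birationally to a curve in $Z$. Therefore
\[
L\cdot C=c\deg(C/\Gamma)=g_1^*N\cdot C .
\]
Together with Step 2, this shows that $L-g_1^*N$ is numerically trivial at $s$, and so is its pull-back to $W$. As $W_{\bar s}\to Y_{\bar s}$ is surjective, $N$ is nef at $s$. This proves (2).

Finally, we work on the geometric generic fibres over $S$. A curve through a very general point of $Y$ is the image of a curve through a very general point of $W$. The latter curve has positive $L$-degree by Theorem \ref{nr}. So (3) follows from (2).
\end{proof}

The twist is obtained by descending $\pi^*L-g^*N$ to $X$.

\begin{corollary}\label{twist}
In Theorem \ref{descent}, assume that $X$ is $\bQ$-factorial, and put $P=L-\pi_*g^*N$. Then there is an open set $U\supset\Sigma(L)$ such that $P\equiv_U0$ and
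\[
\pi^*(L-P)=g^*N\quad\text{over }U.
\]
\end{corollary}

\begin{proof}
The divisor $B=\pi^*(L-P)-g^*N$ is $\pi$-exceptional. Let $s\in\Sigma(L)$. Every generization of $s$ lies in $\Sigma(L)$. So by Theorem \ref{descent}(2), $B$ is $\pi$-numerically trivial after base change to $\Spec\cO_{S,s}$. The negativity lemma, which holds for normal excellent schemes \cite[Section 2]{BMP}, shows that $B$ vanishes after this base change.

Thus the image of $\Supp B$ in $S$ is a closed set disjoint from $\Sigma(L)$. Let $U$ be its complement. Over $U$ we have $\pi^*P=\pi^*L-g^*N$, so $P$ is numerically trivial at every point of $\Sigma(L)$. By Lemma \ref{open}(3), we can shrink $U$ so that $P\equiv_U0$.
\end{proof}

\section{Generalized Nonvanishing and Generalized Abundance over a base}

We first turn Theorem \ref{big} into a statement about $\bQ$-linear equivalence. This ensures that no second twist is needed on the generic fibre.

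\begin{proposition}\label{abs}
Let $(V,B)$ be a complex projective klt pair with $K_V+B$ pseudo-effective. Let $g:V\to Y$ be an algebraic fibre space, let $N$ be a nef $\bQ$-Cartier $\bQ$-divisor on $Y$ with $n(N)=\dim Y$, and let $A$ be ample on $Y$. Then for every rational $t>0$ there is a rational $\delta>0$ such that
\[
K_V+B+g^*(tN-\delta A)
\]
is $\bQ$-effective.
\end{proposition}

\begin{proof}
By Theorem \ref{gmm}, the pair $(V,B)$ has a good minimal model $(V',B')$ over $Y$. Let $h:V'\to Z$ be the associated algebraic fibre space over $Y$, and let $u:Z\to Y$ be the structure morphism. Then $K_{V'}+B'\sim_\bQ h^*T$, where $T$ is $u$-ample. The divisor $T$ is pseudo-effective because $K_{V'}+B'$ is. By Theorem \ref{ambro}, we have $T\sim_\bQ K_Z+B_Z$ with $(Z,B_Z)$ klt.

Let $C$ be a curve through a very general point of $Z$. Then $T\cdot C\geq0$ and $u^*N\cdot C\geq0$. If $u(C)$ is a point, the first inequality is strict. Otherwise $u(C)$ is a curve through a very general point of $Y$, and the second inequality is strict. By Theorem \ref{big}, the divisor $T+tu^*N$ is big. Hence $T+u^*(tN-\delta A)$ is $\bQ$-effective for small $\delta>0$.

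On a common resolution of $V$ and $V'$, the pull-back of $K_V+B$ exceeds the pull-back of $K_{V'}+B'$ by an effective divisor. We conclude by pulling back from $Z$ and pushing forward to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nv}]
Take $W$, $Y$, $N$ from Theorem \ref{descent} and $P$ from Corollary \ref{twist}. These choices involve only $L$. The rest of the proof takes place on geometric generic fibres over $S$, which we regard as complex varieties by Remark \ref{field}. Let $Y_F$ be the geometric generic fibre of $Y\to S$, so that $\dim Y_F=n(L|_F)$.

Let $p:V\to F$ be a log resolution of $(F,\Delta_F)$ which factors through the geometric generic fibre of $W$, and write $g:V\to Y_F$ for the induced morphism. Write
\[
K_V+B=p^*(K_F+\Delta_F)+E,
\]
where $B,E\geq0$ have no common component. Then $E$ is $p$-exceptional, $(V,B)$ is klt, and $K_V+B$ is pseudo-effective. By Corollary \ref{twist},
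\[
D':=K_V+B+tg^*N=p^*(D_t|_F)+E .
\]
So $D'$ has the same Iitaka dimension and numerical dimension as $D_t|_F$.

Let $G'$ be a very general fibre of $g$. By Proposition \ref{abs}, $D'$ is $\bQ$-linearly equivalent to the sum of an effective divisor and the pull-back of an ample $\bQ$-divisor on $Y_F$. Fujita's lemma \cite[Proposition 1.14]{M} then gives
\[
\kappa(V,D')=\kappa(G',K_{G'}+B|_{G'})+\dim Y_F .
\]
On the other hand, easy addition \cite[Proposition V.2.7]{N} gives
\[
\nu(V,D')\leq\nu(G',K_{G'}+B|_{G'})+\dim Y_F .
\]
The divisor $K_{G'}+B|_{G'}$ is pseudo-effective. By Theorem \ref{gmm}, its Iitaka dimension is nonnegative and equals its numerical dimension. Hence $\kappa(V,D')=\nu(V,D')$. Finally, the nef reduction is almost holomorphic, so $E|_{G'}$ is exceptional over $G=p(G')$. Thus $\kappa(G',K_{G'}+B|_{G'})=\kappa(G,K_G+\Delta_G)$.
\end{proof}

For Theorem \ref{ab}, we absorb $L-P$ and a small multiple of $D$ into the boundary. This is the usual perturbation for nef and big divisors, carried out on $Y$.

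\begin{proof}[Proof of Theorem \ref{ab}]
We first reduce to the $\bQ$-factorial case. Let $\mu:X'\to X$ be a small $\bQ$-factorialization \cite{BCHM}, and suppose that the theorem holds on $X'$ with a divisor $P'\equiv_U0$. Then $P'$ is $\mu$-numerically trivial over $U$. By the relative basepoint-free theorem, $P'=\mu^*P$ for a $\bQ$-Cartier $\bQ$-divisor $P$ on $X_U$, and both conclusions descend to $X$. So we assume that $X$ is $\bQ$-factorial.

Take $W$, $Y$, $N$, $P$, $U$ from Theorem \ref{descent} and Corollary \ref{twist}. Replace $W$ by a higher model, so that $\pi$ is a log resolution of $(X,\Delta)$. Write
\[
K_W+B=\pi^*(K_X+\Delta)+E,
\]
with $(W,B)$ klt and $E\geq0$ exceptional. Fix a closed point $s\in\Sigma(L)$, and replace $S$ by an affine neighbourhood of $s$ in $U$. Then $K_W+B+g^*N=\pi^*D+E$.

(1) Let $A$ be an ample divisor on $Y$. By Proposition \ref{abs}, there is a rational $\delta>0$ such that $\pi^*D+E-\delta g^*A$ is $\bQ$-effective on the geometric generic fibre of $W\to S$. It is then $\bQ$-effective on the generic fibre. As $S$ is affine, we obtain
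\begin{equation}\label{dec}
\pi^*D+E\sim_\bQ\delta g^*A+R,\qquad R\geq0 .
\end{equation}

Choose a rational $\epsilon>0$ such that $(W,B+\epsilon R)$ is klt. Since $N$ is nef at $s$, the divisor $N+\epsilon\delta A$ is ample at $s$. After shrinking $S$ to a smaller affine neighbourhood, it is ample on $Y$. By Bertini's theorem, there is an effective $H\sim_\bQ g^*(N+\epsilon\delta A)$ such that $(W,B+\epsilon R+H)$ is klt. Put
\[
\Theta_W=B+\epsilon R+H-(1+\epsilon)E .
\]
By \eqref{dec},
\begin{align*}
K_W+\Theta_W&\sim_\bQ(K_W+B+g^*N-E)+\epsilon(\delta g^*A+R-E)\\
&\sim_\bQ(1+\epsilon)\pi^*D .
\end{align*}
The divisor $\Theta=\pi_*\Theta_W$ is effective, because $E$ is exceptional. We have $K_X+\Theta\sim_\bQ(1+\epsilon)D$ and $K_W+\Theta_W=\pi^*(K_X+\Theta)$. Since $(W,\Theta_W)$ is sub-klt, the pair $(X,\Theta)$ is klt.

(2) By \eqref{dec}, $K_X+\Theta$ is $\bQ$-effective. So $(X,\Theta)$ has a good minimal model over $S$, by Theorem \ref{gmm}. Consequently a $(K_X+\Theta)$-minimal model program over $S$ with scaling of an ample divisor terminates (\cite{BCHM}, \cite[Theorem 4.1]{B12}). Write it as
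\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_r .
\]
By Theorem \ref{gmm} again, $K_{X_r}+\Theta_r$ is semiample over $S$.

Since $P$ is numerically trivial at $s$, the divisor $K_X+\Theta$ is nef at $s$. Suppose that $K_{X_i}+\Theta_i$ is nef at $s$. Then the next extremal contraction contracts no curve over $s$. Its exceptional locus is closed and covered by contracted curves, so it is disjoint from the fibre over $s$. By properness, $X_i\dashrightarrow X_{i+1}$ is an isomorphism over a neighbourhood of $s$. By induction, the same holds for $X\dashrightarrow X_r$. Therefore $D$ is semiample over a neighbourhood of $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
Passing to the Stein factorization, we may assume that $f$ is an algebraic fibre space. As in the previous proof, we may assume that $X$ is $\bQ$-factorial. Now $\Sigma(L)=S$, so the divisor $P$ of Corollary \ref{twist} satisfies $P\equiv_S0$.

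The divisor $K_X+\Delta+t(L-P)$ is $\bQ$-effective on the generic fibre. This is Theorem \ref{nv} if $t>0$, and Theorem \ref{gmm} if $t=0$. It therefore becomes $\bQ$-effective after adding the pull-back of a sufficiently ample divisor on $S$. This proves Conjecture \ref{gn}.

If $K_X+\Delta+L$ is $f$-nef, then by Theorem \ref{ab} the single divisor $K_X+\Delta+L-P$ is semiample over a neighbourhood of each closed point. Finitely many such neighbourhoods cover $S$. This proves Conjecture \ref{ga}.
\end{proof}

\section{Applications to Calabi--Yau fibre spaces}

\begin{proof}[Proof of Corollary \ref{cone}]
If $L$ is an $f$-nef $\bQ$-divisor, then $K_X+\Delta+L\equiv_SL$ is $f$-nef. So Corollary \ref{main} gives the first assertion, and with it $\Nef^+(X/S)\subset\Nef^e(X/S)$.

The opposite inclusion is standard. Let $M$ be an effective $f$-nef $\bR$-divisor, scaled so that $(X,\Delta+M)$ is klt. The log canonical boundaries $B$ supported on $\Supp(\Delta+M)$ for which $K_X+B$ is $f$-nef form a rational polytope \cite[Proposition 3.2]{B11}. Hence $M\equiv_SK_X+\Delta+M$ is a convex combination of rational $f$-nef classes.
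\end{proof}

\begin{proof}[Proof of Corollary \ref{deg}]
A log canonical centre of $(X,\Delta)$ is also one of $(X,\Delta+X_s)$, and it cannot lie in the Cartier divisor $X_s$. As it does not dominate $C$, it lies in another fibre. So after shrinking $C$, the pair $(X,\Delta)$ is klt, and $K_X+\Delta\equiv_C0$ by Lemma \ref{open}. By Theorem \ref{ab}, after shrinking again, $K_X+\Delta+L-P$ is semiample over $C$ for some $P\equiv_C0$. This divisor is numerically equivalent to $L$ over $C$, and we let $\varphi$ be the fibre space it defines.
\end{proof}

We end with the two examples mentioned in the introduction, and with the cases that we leave open.

\begin{remark}\label{poincare}
Let $E$ be an elliptic curve, let $f:E\times\mathrm{Pic}^0(E)\to\mathrm{Pic}^0(E)$ be the projection, and let $L$ be the Poincar\'e bundle. Then $L$ is $f$-nef. For every divisor $A$ on the base we have $(L+f^*A)^2=-2$, so $L+f^*A$ is not pseudo-effective on this abelian surface. Thus the twist $P$ cannot in general be chosen numerically trivial on the total space, even if that space is projective.
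\end{remark}

\begin{remark}\label{I2}
We use a versal deformation of a fibre of type $I_2$; compare \cite[Section 3]{K97}. Let $X\subset\bP(1,1,2)\times S$ be given by
\[
y^2=(x^2-uz^2)\bigl((x-z)^2-vz^2\bigr),
\]
where $S$ is a small affine neighbourhood of the origin in the $(u,v)$-plane. Then $X$ is smooth and $K_X\sim0$. The central fibre consists of the two curves $C_\pm=\{y=\pm x(x-z)\}$. All other fibres are integral, because the quartic is a square only for $u=v=0$.

Let $Z_\pm=\{z=0,\ y=\pm x^2\}$ be the two sections at infinity, and put $L=Z_+-Z_-$. Then $L\cdot C_\pm=\pm1$, and $L$ is numerically trivial on every other fibre. In particular $L$ is pseudo-effective over $S$. An effective $\bQ$-divisor numerically equivalent to $L$ over $S$ would have degree zero on the generic fibre, and so would be vertical. It would then be a pull-back from $S$, contradicting $L\cdot C_+=1$. So $K_X+L$ is not numerically effective over any neighbourhood of the origin, although $L$ is nef at every other point of $S$.
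\end{remark}

\begin{remark}
Our arguments do not cover the following cases:
\begin{enumerate}
\item semiampleness over bases of mixed characteristic, where we prove only Theorem \ref{nv};
\item pairs with a log canonical centre that dominates $S$;
\item pairs for which $K_X+\Delta$ is not pseudo-effective over $S$.
\end{enumerate}
In the last two cases, numerical semiampleness already fails over a point. The anticanonical class on the blow-up of $\bP^2$ at nine very general points gives examples. Only nonvanishing can be expected there.
\end{remark}

\end{document}
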